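# Existence and uniqueness of tunneling solutions on $\mathbb R\times S^3\times I$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all spherically symmetric solutions of the localization equations of Witten's twisted five-dimensional super Yang–Mills theory on $\mathbb R\times S^3\times I$, with Nahm poles at the ends of $I$ and no condition at large times. Whenever $I$ is longer than $2\pi$, there is exactly one time-dependent solution up to time translation, and it connects the two static solutions. For shorter intervals there is none. Anderson and Henningson computed the first terms of a formal expansion of this solution near the critical length. We prove that their expansion exists to all orders and is asymptotic to the exact solution. When $I$ is a half-line there is again a unique time-dependent solution, which describes an instanton string ending on the boundary.

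## 1 Introduction

On a five-manifold
$$M_5=\mathbb R\times W_3\times I,$$
maximally supersymmetric Yang–Mills theory has a topological twist that Witten [1] proposed as a description of Khovanov homology. Its localization equations were also found by Haydys [2]. They govern a connection $A$ and an adjoint-valued one-form $\phi$ on the three-manifold $W_3$, together with the component $\chi$ of the gauge field along $I$. Let $t$ be the Euclidean time and $y$ the coordinate on $I$. In temporal gauge the equations are
$$\partial_tA=-*(F-\phi\wedge\phi)+D_y\phi,\qquad \partial_t\phi=*D\phi-F_y,\qquad \partial_t\chi=-*D*\phi .\tag{1}$$
At an end of $I$, the field $\phi$ has a Nahm pole modelled on the dreibein and $A$ tends to the spin connection, with $SO(3)$ principally embedded in the gauge group [1, 3]. Static solutions are perturbative ground states. Solutions that tunnel between them should define the differential of a Floer complex; see [4] for a recent account.

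For the round three-sphere, Henningson [5] showed that a pair of spherically symmetric static solutions exists when the length $L$ of $I$ exceeds $2\pi$. The pair merges at $L=2\pi$, so he predicted a tunneling solution between its members. Anderson and Henningson [6] sought this solution as a formal series in a parameter $\varepsilon\sim\sqrt{L-2\pi}$. They computed the first terms and outlined a recursion, which rests on an unproved hypothesis about the poles of the coefficients. They left existence open, and we know of no later proof for any $L$.

Here we solve the spherically symmetric problem for all $L$. Section two turns it into a single smooth elliptic equation on $\mathbb R\times S^5$, in which the Nahm poles have become ordinary points. Section three describes the static solutions. In section four we prove that the tunneling solution exists for every $L>2\pi$, that it is nondegenerate, and that there are no other time-dependent solutions. Section five treats the half-line, which is the geometry used in knot theory. Section six justifies the series of [6] to all orders.

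Several ingredients come from elsewhere. The reduced equations are the $\zeta$-instanton equations of a Landau–Ginzburg model [7]. The conservation law that gives our scalar potential is known from domain wall junctions [8, 9]. Our barriers are those of Keller and Osserman [10], and the scalar equation is of the boundary blow-up type studied by Lasry and Lions [11]. We use the standard maximum principles and elliptic estimates of [12].

All our statements concern spherically symmetric fields. Whether (1) has further solutions without this symmetry is not addressed.

## 2 Spherical symmetry

Let $e$ be the Maurer–Cartan form of $S^3=SU(2)$, with $de=-e\wedge e=-*e$. The Ansatz $A=\frac12(1+u)e$, $\phi=se$, $\chi=0$ of [6] reduces (1) to
$$u_t=2s_y-\tfrac12u^2+2s^2+\tfrac12,\qquad s_t=-\tfrac12u_y+su .\tag{2}$$
We take $I=(0,L)$ with $0<L\le\infty$. By a *solution* we mean a $C^1$ solution of (2) on $\mathbb R\times I$ such that, at each finite endpoint $y_0$,
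$$u\to0,\qquad (y-y_0)\,s\to1\qquad(y\to y_0),$$
locally uniformly in $t$. Nothing is assumed as $t\to\pm\infty$ or $y\to\infty$.

The problem is invariant under time translations, under $(t,u)\to(-t,-u)$, and for finite $L$ under $(y,s)\to(L-y,-s)$. It therefore suffices to study the end $y=0$.

Put $v=2s$, $w=u+iv$ and $W(w)=w-\frac13w^3$. Then (2) becomes
$$w_t+iw_y=\tfrac12\overline{W'(w)} .\tag{3}$$
This equation is elliptic, so solutions are real analytic. Applying $\partial_t-i\partial_y$ and writing $\Delta=\partial_t^2+\partial_y^2$, we get
$$\Delta u=\tfrac12(u^2+v^2-1)u,\qquad \Delta v=\tfrac12(u^2+v^2+1)v .\tag{4}$$

### 2.1 A priori bounds

Let $B$ be a finite sum of functions of the form $2/(\text{distance to a line})$. Then $\Delta B\le\frac12B^3$. By (4), each of the functions $f=\pm v$ and $f=\pm u-1$ obeys $\Delta f\ge\frac12f^3$ wherever it is positive. So $f-B$ has no positive local maximum.

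Put $b_R(t)=2/(R-t)+2/(R+t)$. Compare $\pm u-1$ with $b_R$, and compare $v$ with $2/(y-\delta)+b_R$ on $y>\delta$. The boundary conditions control the sides on which these barriers are finite. Letting $\delta\to0$, and treating $-v$ in the same way, gives
$$|u|\le1+b_R,\qquad -\frac2{L-y}-b_R\le v\le\frac2y+b_R\qquad(|t|<R).\tag{5}$$
For $L=\infty$ we add $2/(R'-y)$ to the barriers, let $R'\to\infty$, and read $2/(L-y)$ as zero.

For a solution on all of $\mathbb R\times I$ we may let $R\to\infty$, which removes $b_R$. Since $\Delta(1\mp u)\le1\mp u$ where $\pm u>0$, the strong maximum principle then gives $|u|<1$.

Next we bound $v$ from below. Let $\rho=\min(1,L/2)$ and $K=2/\rho$. By (5) with $R=2$, the function $z=v+K+3$ is nonnegative for $|t|\le1$ and $0<y\le\rho$. Since $|u|\le1$, it obeys $\Delta z\le\frac12(z^3+2z)$. Let
$$\sigma=\frac2{y+\delta}-K-b_1(t).$$
Wherever $\sigma>z$ we have
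$$\Delta\sigma\ge\tfrac12\big[(\sigma+K+b_1)^3-b_1^3\big]\ge\tfrac12(\sigma+K)^3>\tfrac12(z^3+2z).$$
Also $\sigma\le z$ near the boundary of the rectangle. Hence $\sigma\le z$ throughout. Letting $\delta\to0$ and translating in $t$, we obtain
$$|v-2/y|\le C\qquad(0<y\le\rho),\tag{6}$$
where $C$ depends only on $\rho$. To obtain (6) at time $t$, we needed the solution and the bound $|u|\le1$ only on a neighbourhood of $[t-2,t+2]\times I$.

By (6), on a small interval $0<y\le\rho'$ the coefficient $c=\frac12(u^2+v^2-1)$ in (4) satisfies $c\ge2y^{-2}-C'y^{-1}\ge1$. Shrinking $\rho'$, the function $\beta=y^2-C'y^3$ is positive there and obeys $\beta''\le c\beta$. Comparing $\pm u$ with $\beta/\beta(\rho')+\delta\cosh t$ and letting $\delta\to0$ gives $u=O(y^2)$. Then $\Delta u=O(1)$, and the gradient estimate on discs of radius $y/2$ gives $u_t=O(y)$.

The difference $z=v-\cot\frac y2$ is bounded, and by (2) it satisfies
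$$z_y+\big(2/y+O(1)\big)z=u_t+\tfrac12u^2=O(y).$$
Integrating from $y=0$, we conclude that
$$u=O(y^2),\qquad v=\cot\tfrac y2+O(y^2).\tag{7}$$
These estimates are uniform in $t$, with constants depending only on $\rho$.

### 2.2 A scalar equation

Write $W(w)=P+iQ$, so that
$$P=u\left(1+v^2-\tfrac13u^2\right),\qquad Q=v\left(1-u^2+\tfrac13v^2\right).\tag{8}$$
On the convex strip $|u|<1$ we have $\operatorname{Re}W'>0$, so $W$ maps this strip conformally onto a domain $\Omega$. The map $W$ is proper and sends the lines $u=\pm1$ into $|P|\ge\frac23$. Hence $\Omega$ contains the strip $|P|<\frac23$.

On $\Omega$ define
$$g(P,Q)=\tfrac12|W'(w)|^2 .$$
This function is positive, analytic and even in each variable. Multiplying (3) by $W'(w)$ gives the equivalent system
$$Q_t+P_y=0,\qquad P_t-Q_y=g(P,Q).\tag{9}$$

We need the behaviour of $g$ for large $Q$ and bounded $P$. Put $q=Q^{-1/3}$ and $w=i\omega/q$. Then $\frac13\omega^3+q^2\omega=1-iPq^3$, which determines $\omega$ analytically near $3^{1/3}$. Writing $\mathrm{an}$ for an unspecified real analytic function, we find
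$$g=q^{-4}\,\mathrm{an}(q^2,P^2q^6),\qquad u=Pq^2\,\mathrm{an}(q^2,P^2q^6),\qquad v=q^{-1}\,\mathrm{an}(q^2,P^2q^6),\tag{10}$$
with $g\sim\frac12(3Q)^{4/3}$.

For a constant $H$, let $Q_H(y)$ be the solution of $Q'=-g(H,Q)$ that blows up at $y=0$. It is determined by $y=\int_{Q_H}^\infty dQ/g(H,Q)$. By (10),
$$Q_H=\tfrac83y^{-3}\big(1+y^2\,\mathrm{an}(y^2,H^2)\big),$$
and $H$ first enters at relative order $y^6$. The profile $Q_0$ corresponds to $u=0$, $v=\cot\frac y2$.

Fix a smooth reference function $\bar Q$ on $I$ that equals some $Q_H(y)$ near $y=0$ and, if $L<\infty$, equals $-Q_H(L-y)$ near $y=L$. The first equation in (9) provides a potential $U$, unique up to a constant, with
$$P=U_t,\qquad Q=\bar Q-U_y .$$
The second equation becomes
$$U_{tt}+U_{yy}=g(U_t,\bar Q-U_y)+\bar Q' .\tag{11}$$
By (7) and (8), $U_t$ and $U_y$ are bounded near the ends of $I$, uniformly in $t$.

### 2.3 Removing the boundary

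Near $y=0$, equation (10) gives
$$g(U_t,\bar Q-U_y)=y^{-4}\,\Gamma(y^2,y^3U_y,y^6U_t^2),$$
where $\Gamma$ is analytic and $\Gamma(0,z,0)=8(1-\frac38z)^{4/3}=8-4z+\cdots$. Also $\bar Q'=-y^{-4}\Gamma(y^2,0,y^6H^2)$. So (11) has the form
$$U_{tt}+U_{yy}+\frac4yU_y=\mathrm{an}(y^2,\,yU_y,\,U_t^2).$$
Now regard $y$ as the radius $|X|$ in $\mathbb R^5$. The left side is the Laplacian of $\mathbb R\times\mathbb R^5$. The right side is smooth at $X=0$, since $yU_y=X\cdot\nabla U$.

Let $Y$ be the round five-sphere on which antipodal points are a distance $L$ apart, or $Y=\mathbb R^5$ if $L=\infty$. Let $y$ be the distance from a pole, and put $M=\mathbb R\times Y$. Then (11) is an equation
$$\Delta_MU=N(X,dU)\tag{12}$$
for an $SO(5)$-invariant function on $M$. The function $N$ is independent of $t$ and even in $U_t$. It is smooth at the poles, and elsewhere as long as $(P,Q)\in\Omega$. We shall use three properties of this equation.

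**(a) Regularity and compactness.** The potential of a solution is Lipschitz near the lines $\mathbb R\times\{\text{pole}\}$. These have codimension five, so (12) holds weakly across them, with bounded right side. By elliptic regularity $U$ is smooth there, and all derivatives of $dU$ are bounded uniformly in $t$. Away from the poles the same bounds follow from (4) and (5).

Thus any sequence of time translates of a solution has a subsequence along which $dU$ converges in $C^\infty_{\rm loc}(M)$. By (7), the limit is again a solution. Conversely, by (10), a smooth invariant solution of (12) gives fields that satisfy the boundary conditions.

**(b) Maximum principle.** The linearization of (12) acts on invariant functions as
$$\mathcal L_U=\partial_t^2+\partial_y^2-g_P\,\partial_t+g_Q\,\partial_y .$$
It is a smooth elliptic operator on $M$ with no zeroth-order term, and $\mathcal L_UP=0$. By the mean value theorem, the difference of two solutions with $|U_t|<\frac23$ satisfies an equation of the same type. The usual comparison with sub- and supersolutions therefore applies.

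**(c) Growth.** For finite $L$ and $|U_t|\le H'<\frac23$, we have $|N|\le C(1+U_y^2)$. Indeed, $N$ and $\partial N/\partial U_y$ are bounded at $U_y=0$, and $\partial^2N/\partial U_y^2=g_{QQ}$ is bounded by (10).

## 3 The static solutions

In this section and the next, $L$ is finite. We rederive the static solutions of [5] in the form that we need.

By (9), a solution is static exactly when $P$ equals a constant $H$. In that case $Q=Q_H$ decreases from $+\infty$ to $-\infty$. It vanishes at the midpoint, where $v=0$ and $u$ has some value $\varepsilon\in(-1,1)$. Thus
$$H=\varepsilon-\tfrac13\varepsilon^3,\qquad L=L(H):=\int_{-\infty}^\infty\frac{dQ}{g(H,Q)} .\tag{13}$$
Conversely, every $|H|<\frac23$ gives a static solution on an interval of this length.

For $H=0$ we have $u=0$, $s=\frac12\cot\frac y2$ and $L=2\pi$. For $H\ne0$, $u$ has the sign of $H$, and $u_y=uv$ gives $u_y^2=Hu-u^2+\frac13u^4$. Substituting $u=\varepsilon z$ yields
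$$L=2\int_0^1\frac{dz}{\sqrt{z(1-z)\left[1-\frac13\varepsilon^2(1+z+z^2)\right]}}=2\pi+\frac{5\pi}8\varepsilon^2+O(\varepsilon^4).\tag{14}$$
So $L'(H)>0$ for $H>0$, and $L\to\infty$ as $H\to\frac23$. There is therefore no static solution for $L<2\pi$, one for $L=2\pi$, and a pair $(\pm\tilde u,\tilde s)$ for $L>2\pi$.

For $L>2\pi$ we henceforth take $\tilde u$, $\varepsilon$ and $H$ positive, and choose $\bar Q=Q_H$. The two static solutions are then $U=\pm Ht$.

The linearization at $U=Ht$ can be written explicitly. Put $m(y)=1/g(H,Q_H(y))$. From $Q_H'=-g$ we get $g_Q=m'/m$, so
$$\mathcal L_{Ht}=\partial_t^2-g_P\,\partial_t+\mathcal D,\qquad \mathcal D=m^{-1}\partial_y\,m\,\partial_y .$$
Near $y=0$, $m$ is $y^4$ times a positive even analytic function, and similarly at $y=L$. For a smooth invariant function $k$ on $Y$ with $\int km\,dy=0$, the equation $\mathcal Df=k$ therefore has a smooth invariant solution, given by $f'=m^{-1}\int_0^ykm$.

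Differentiating (13) gives $\int g_P\,m\,dy=-L'(H)$. We can thus solve
$$\mathcal Df=g_P+\kappa,\qquad \kappa=\frac{L'(H)}{\int m\,dy}>0 .$$
The function $\theta=t+f$ obeys $\mathcal L_{Ht}\theta=\kappa$. For small $\mu>0$ it follows that
$$\mathcal L_{Ht}\,e^{-\mu\theta}=\left(-\mu\kappa+\mu^2|d\theta|^2\right)e^{-\mu\theta}\le-\tfrac12\mu\kappa\,e^{-\mu\theta}.\tag{15}$$

## 4 The tunneling solution

**Theorem 1.** *For $L<2\pi$ there is no solution, and for $L=2\pi$ the static solution is the only one. For $L>2\pi$ there is exactly one non-static solution up to time translation. It converges exponentially to $(\pm\tilde u,\tilde s)$ as $t\to\pm\infty$.*

*With a suitable origin of time, $u$ is odd in $t$ and has the sign of $t$, while $s$ is even in $t$. Under $y\to L-y$, $u$ is even and $s$ is odd.*

### 4.1 Behaviour at large times

The function $P$ of any solution is bounded on $M$. Choose points $(t_n,X_n)$ at which $P$ tends to its supremum. By (a), a subsequence of the translates by $t_n$ converges to a solution whose $P$ attains its maximum. By (b), that limit has constant $P$ and is static. The same argument applies to the infimum.

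Hence both $\sup P$ and $\inf P$ are values of $H$ with $L(H)=L$. This proves the statements for $L\le2\pi$.

Now let $L>2\pi$ and suppose that the solution is not static. Then $\sup P=H$ and $\inf P=-H$, and the strong maximum principle gives $|P|<H$. So $|t_n|\to\infty$, and $P\to H$ uniformly on the slices $t=t_n$. The minimum principle between these slices shows that $P\to H$ uniformly at one end of $M$. Likewise $P\to-H$ at the other end.

At the end where $P\to H$, every limit of translates is the static solution $Ht$. The coefficients of $\mathcal L_U$ thus converge to those of $\mathcal L_{Ht}$. By (15), $e^{-\mu\theta}$ is a supersolution of $\mathcal L_U$ on the part $|t|\ge T$ of that end, for some large $T$.

This end cannot be $t\to-\infty$. If it were, let $c>0$ be the minimum of $H-P$ at $t=-T$. For each $\delta>0$, the supersolution $H-P-c+\delta e^{-\mu\theta}$ is nonnegative at $t=-T$ and near $t=-\infty$, and hence for all $t\le-T$. Letting $\delta\to0$ gives $H-P\ge c$, which contradicts $P\to H$.

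So $P\to H$ as $t\to+\infty$, and comparison with $e^{-\mu\theta}$ gives $0<H-P\le Ce^{-\mu t}$. Therefore $U-Ht$ converges exponentially to a function on $Y$. This function is constant, because $U_y\to0$. Time reversal gives the corresponding statement at the other end. With the Schauder estimates,
$$U=H|t|+c_\pm+O(e^{-\mu|t|})\qquad(t\to\pm\infty),\tag{16}$$
together with all derivatives.

### 4.2 Uniqueness

A time translation shifts $c_+$ and $c_-$ by opposite amounts, while adding a constant to $U$ shifts them equally. We can therefore normalize every non-static solution by $c_+=c_-=0$. The difference of two normalized solutions tends to zero at both ends of $M$, so it vanishes by (b).

In particular, the normalized potential is invariant under $t\to-t$ and $y\to L-y$, which gives the stated symmetries. Since $P=0$ at $t=0$ and $P\to H$ as $t\to\infty$, the maximum principle gives $P>0$ for $t>0$. By (8), $u$ has the sign of $P$.

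### 4.3 Existence

We use the following case of a theorem of Amann and Crandall [13]. On a smooth bounded domain, consider a uniformly elliptic semilinear equation with smooth coefficients, whose smooth nonlinearity grows at most quadratically in the gradient. If its Dirichlet problem has a smooth subsolution lying below a smooth supersolution, then it has a solution between them.

Choose a smooth odd function $\gamma$ with $\gamma(P)=P$ for $|P|\le H$ and $\sup|\gamma|<\frac23$. Replace $U_t$ by $\gamma(U_t)$ in $N$. The modified nonlinearity is smooth everywhere and has quadratic growth by (c).

The cylinder $[-T,T]\times S^5$ is diffeomorphic to a spherical shell in $\mathbb R^6$. On it we impose $U=0$ at $t=\pm T$. The exact solutions $-H(T-t)$ and $H(T-t)$ form an ordered pair of sub- and supersolutions, so there is a solution $U^T$ between them. It is smooth by elliptic regularity and unique by the maximum principle. Hence it is $SO(5)$-invariant and even in $t$, and
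$$|U^T|\le H(T-|t|).$$

For $0<a<2T$, apply the maximum principle to $U^T(t+a,\cdot)-U^T(t,\cdot)$ on $[-T,T-a]\times S^5$. Its boundary values are at most $Ha$ in absolute value. Letting $a\to0$, we obtain $|U^T_t|\le H$. The modification of $N$ is therefore inactive, and $U^T$ defines a solution of (2) on $(-T,T)\times I$ with Nahm poles and with $|u|<1$.

For $|t|<T-2$, the bounds (5) and (6) hold with constants independent of $T$. By (8) we also have
$$|u|\left(\tfrac23+v^2\right)\le|P|\le H.\tag{17}$$
By interior estimates for (4), a subsequence converges as $T\to\infty$. The bounds (6) and (17) show that the limit satisfies the boundary conditions.

The limit has $u=0$ at $t=0$, whereas neither static solution has a zero of $u$ in $I$. It is therefore not static. This completes the proof of Theorem 1. $\square$

### 4.4 Action and zero modes

Equations (2) are the upward gradient flow of $\mathcal A=\int(uv_y+\frac12P)\,dy$. Indeed, an integration by parts gives $d\mathcal A/dt=\int|w_t|^2dy$, the boundary term $uv_t$ vanishing by (a) and (10). On a static solution the integrand of $\mathcal A$ is $\frac13u^3$. The tunneling solution therefore has the finite action
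$$\iint|w_t|^2\,dt\,dy=\frac23\int_0^L\tilde u^3\,dy=\frac{5\pi}{12}\varepsilon^3+O(\varepsilon^5).$$

The linearization of (3) is $\mathcal F\psi=\psi_t+i\psi_y+\bar w\bar\psi$. By a *zero mode* of $\mathcal F$, or of its formal adjoint, we mean a solution bounded by $Cr^2e^{-\nu|t|}$ for some $\nu>0$, where $r=\min(y,L-y)$. We claim that **the zero modes of $\mathcal F$ are the real multiples of $w_t$, and the adjoint has no nonzero ones.**

Write $W'(w)\psi=a+ib$. Linearizing the passage from (3) to (9) gives
$$W'(w)\,\mathcal F\psi=(a_t-b_y-g_Pa-g_Qb)+i(b_t+a_y).\tag{18}$$
For a zero mode we thus have $a+ib=V_t-iV_y$, where $V$ is Lipschitz and $\mathcal L_UV=0$. As in (a), this equation holds on all of $M$. The function $V$ tends to constants as $t\to\pm\infty$. Subtracting a combination of $1$ and $P$ makes both constants zero, so $V$ is such a combination by (b). Hence $\psi$ is a multiple of $w_t$, which is itself a zero mode by (16).

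Now let $\varphi$ be a zero mode of the adjoint, and put $\bar\varphi/W'(w)=\alpha+i\beta$. Let $k$ be a smooth invariant function with compact support in $\{dP\ne0\}$. Since $\mathcal L_U(H^2-P^2)=-2|dP|^2$, the Dirichlet solutions of $\mathcal L_UV=k$ on long cylinders obey $|V|\le C(H^2-P^2)$. Their limit is a bounded solution on $M$ with bounded derivatives.

Pairing $\varphi$ with $\mathcal F\psi$ for $\psi=(V_t-iV_y)/W'(w)$ gives $\iint\alpha k\,dt\,dy=0$. The set $\{dP\neq0\}$ is dense by analyticity, so $\alpha=0$. Pairing with (18) for arbitrary compactly supported $a,b$ then shows that $\beta$ is constant. It decays, so $\varphi=0$.

## 5 The half-line

For $L=\infty$ there are two static solutions, known in closed form from [14]:
$$u=\pm\frac{\cosh y-1}{\cosh y+2},\qquad s=\frac{3\sinh y}{2(\cosh y-1)(\cosh y+2)} .\tag{19}$$
They have $P=\pm\frac23$. We take $\bar Q=Q_{2/3}$.

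**Theorem 2.** *On $\mathbb R\times(0,\infty)$ there is, besides (19), exactly one solution up to time translation. It tends to the solution (19) with sign $\pm$ as $t\to\pm\infty$. With a suitable origin of time,*
$$u=\tanh\tfrac t2+O(e^{-y/2}),\qquad s=O(e^{-y/2})\qquad(y\to\infty),$$
*uniformly in $t$. It is the locally smooth limit as $L\to\infty$ of the normalized solutions of Theorem 1.*

The fields $u=\tanh\frac t2$, $s=0$ are the standard one-instanton on $\mathbb R\times S^3$. The solution is thus an instanton string along the $y$-axis that ends on the boundary.

*Proof.* For any solution, (5) gives $0\le v\le2/y$, and (4) gives $\Delta v\ge\frac12v$. On $y\ge1$, compare $v$ with
$$2e^{(1-y)/2}+\delta\left(\cosh\tfrac t2+\cosh\tfrac y2\right)$$
and let $\delta\to0$. This gives $v=O(e^{-y/2})$, and interior estimates give the same bound for $\nabla v$.

By (2), both $u_y$ and $u_t-\frac12(1-u^2)$ are then $O(e^{-y/2})$. Hence $u=u_\infty(t)+O(e^{-y/2})$ uniformly in $t$, where $u_\infty'=\frac12(1-u_\infty^2)$ and $|u_\infty|\le1$. After a time translation, $u_\infty$ is $\pm1$ or $\tanh\frac t2$.

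Put $P_\infty=u_\infty-\frac13u_\infty^3$. We claim that
$$\inf P_\infty\le P\le\sup P_\infty .$$
If $\sup P>\sup P_\infty$, a maximizing sequence has bounded $y$. As in section 4.1, some limit of time translates then has $P$ identically equal to $\sup P$. This contradicts the uniform bound $P\le\sup P_\infty+Ce^{-y/2}$. The infimum is treated in the same way.

If $u_\infty=\pm1$, it follows that $P\equiv\pm\frac23$, so the solution is (19). If $u_\infty=\tanh\frac t2$, the strong maximum principle gives $|P|<\frac23$. Every limit of translates as $t\to\pm\infty$ then has $u_\infty=\pm1$, so the solution converges to (19) at the two ends.

Let $V$ be the difference of the potentials of two solutions with $u_\infty=\tanh\frac t2$. Then $|dV|\le Ce^{-y/2}$, so $V$ tends uniformly to a constant as $y\to\infty$. We take this constant to be zero, so that $V=-\int_y^\infty V_y\,dy$. By dominated convergence, $V$ also tends to zero uniformly as $t\to\pm\infty$. So $V=0$ by (b).

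Finally, the normalized solutions of Theorem 1 satisfy (5), (6) and (17) uniformly in $L$. Any sequence of them with $L\to\infty$ has a subsequence converging to a solution on the half-line. The limit has $u$ odd in $t$, which forces $u_\infty=\tanh\frac t2$. This proves existence, and uniqueness implies convergence of the whole family. $\square$

## 6 The power series

We return to $L$ slightly larger than $2\pi$ and use the variables of [6], namely $\tau=\varepsilon t$ and the centred coordinate $\eta=y-L/2$. The static solution has an expansion $\tilde s=\sum_j\varepsilon^{2j}\tilde s_{2j}(\eta)$, whose coefficients have poles at $\eta=\pm\pi$. The open point in the recursion of [6] is whether the poles of the dynamic coefficients can be made time-independent at every order.

**Theorem 3.** *There are smooth functions $u_{2j+1}$ and $d_{2j}$ on $\mathbb R\times[-\pi,\pi]$, bounded with all derivatives, such that for every $n$ the normalized tunneling solution satisfies*
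$$u=\sum_{j=0}^{n-1}\varepsilon^{2j+1}u_{2j+1}(\tau,\eta)+O(\varepsilon^{2n+1}),\qquad s=\tilde s+\sum_{j=1}^{n}\varepsilon^{2j}d_{2j}(\tau,\eta)+O(\varepsilon^{2n+2}).$$
*The remainders, and each of their derivatives in $(\tau,\eta)$, obey these bounds uniformly on $\mathbb R\times[-\pi,\pi]$. The functions $u_{2j+1}$ and $s_{2j}=\tilde s_{2j}+d_{2j}$, with $d_0=0$, are the unique solution of the recursion of [6].*

*Proof.* We construct approximate solutions, trap the exact solution between two of them, and then expand.

**Approximate solutions.** Identify the spheres $Y$ for different $L$ through $x=2\pi y/L\in[0,2\pi]$. By section 2.3,
$$E(U)=U_{tt}+U_{yy}-g(U_t,Q_H-U_y)+g(H,Q_H)$$
is a smooth elliptic operator on a fixed cylinder. It depends smoothly on $H^2$, and its nonlinearity involves $U_t$ only through $U_t^2$. We make the Ansatz
$$U=h(t)+(H^2-p^2)f,\qquad p=h',\qquad p'=(H^2-p^2)\Lambda .\tag{20}$$
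Here $\Lambda$ and $f$ are polynomials in $(p^2,H^2)$. The coefficients of $\Lambda$ are constants, and those of $f$ are smooth invariant functions on $Y$.

With $\partial_t=(H^2-p^2)\Lambda\,\partial_p$, the quantities $U_{tt}$, $U_t^2$ and $U_y$ are polynomials in $(p^2,H^2)$. At $p^2=H^2$ they equal $0$, $H^2$ and $0$. Hence
$$E(U)=(H^2-p^2)\,\mathcal R,$$
where $\mathcal R$ is smooth in $(p^2,H^2)$ and on $Y$.

Add to $\Lambda$ and $f$ homogeneous terms $\Lambda_j$ and $f_j$ of degree $j$ in $(p^2,H^2)$. After division by $H^2-p^2$, and up to terms of higher degree, $U_{tt}$ changes by $\Lambda_j$, $U_y$ changes by $\partial_yf_j$, and $U_t^2$ does not change. So $\mathcal R$ changes by
$$\Lambda_j+\mathcal D_0f_j+(\text{terms of higher degree}).\tag{21}$$
Here $\mathcal D_0$ is the operator $\mathcal D$ at $H=0$, for which $m=2\sin^4\frac x2$.

By section three, every smooth invariant function on $Y$ is the sum of a constant and an element of the image of $\mathcal D_0$. The Taylor coefficients of $\mathcal R$ can therefore be removed one degree at a time. In degree zero the equation is $\Lambda_0+\mathcal D_0f_0+\frac12g_{PP}(0,Q_0)=0$. Integrating against $m$ and using (13) and (14), we get
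$$\Lambda_0=\frac{L''(0)}{2\int m\,dx}=\frac{5\pi/8}{3\pi/2}=\frac5{12}.$$
For any $n\ge1$ we thus obtain $\Lambda$ and $f$ with $|\mathcal R|\le CH^{2n}$ for $|p|\le H$.

The equations for $p$ and $h$ in (20) are solved by
$$p=H\tanh\xi,\qquad \xi'=H\Lambda,\qquad \xi(0)=0,\qquad h=H|t|+\int_{|\xi|}^\infty\frac{(1-\tanh\zeta)\,d\zeta}{\Lambda},\tag{22}$$
where in the integral $\Lambda$ is evaluated at $p=H\tanh\zeta$. Call the resulting function $U^0$. It satisfies $U^0-H|t|\to0$ at both ends.

**Comparison.** Define $U^\pm$ in the same way, with $\Lambda$ replaced by $\Lambda\pm2CH^{2n}$. By (21), $\pm E(U^\pm)\ge0$ for small $H$. The differences between $U^\pm$ and the normalized solution $U$ vanish at both ends, so (b) gives
$$U^+\le U\le U^- .$$
Since $Ht=\int_0^\xi d\zeta/\Lambda$, the change in $\Lambda$ alters $\xi$ by $O(H^{2n}|\xi|)$. The functions $1-\tanh|\xi|$ and $\operatorname{sech}^2\xi$ decay exponentially, so (20) and (22) give $U^\pm-U^0=O(H^{2n})$ uniformly. Hence $U-U^0=O(H^{2n})$.

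This difference solves a linear elliptic equation whose source is $O(H^{2n})$ in every $C^k$ norm. The coefficients are bounded in every $C^k$ norm independently of $H$, because the bounds of section two depend only on $\rho$. The Schauder estimates give
$$\|U-U^0\|_{C^k(M)}\le C_{n,k}H^{2n}.\tag{23}$$

**Expansion.** By (10), $u/U_t$ and $s-\tilde s$ are smooth functions of $(x,U_x,U_t^2,H^2)$, up to and including the endpoints in $x$. The second vanishes when $U_x=0$ and $U_t^2=H^2$. For $U^0$, the quantities $u/\varepsilon$ and $(s-\tilde s)/\varepsilon^2$ are therefore smooth functions of $(\varepsilon^2,\tanh\xi,x)$.

The variable $\xi$ obeys
$$\frac{d\xi}{d\tau}=\frac H\varepsilon\,\Lambda=\frac5{12}+O(\varepsilon^2),$$
and the right side is smooth in $(\varepsilon^2,\tanh\xi)$. So $|\xi|\ge|\tau|/3$ for small $\varepsilon$. The variational equations have the integrable coefficient $O(\operatorname{sech}^2\xi)$, so all derivatives of $\xi$ in $(\varepsilon^2,\tau)$ grow at most polynomially in $\tau$. All derivatives of $\tanh\xi$ are then bounded.

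Taylor's formula now gives uniform expansions for the fields of $U^0$. Each $\tau$-derivative costs one power of $\varepsilon$ in (23), but $n$ is arbitrary, so the exact fields have the same expansions to all orders. Substituting $x=\pi+2\pi\eta/L$, which lies in $[0,2\pi]$ for $|\eta|\le\pi$, and expanding once more gives the stated formulas. The leading coefficient is
$$u_1=\tanh\tfrac{5\tau}{12}\,\cos^2\tfrac\eta2,$$
as found in [6].

**The recursion.** The coefficients solve (2) order by order and inherit the parities of Theorem 1. Each $s_{2j}$ has the same poles as $\tilde s_{2j}$. These are the conditions imposed in [6], and there they fix $s_0$, $u_1$ and $s_2$.

Suppose that two solutions of the recursion agree through $s_{2j}$, where $j\ge1$. Their terms $u_{2j+1}$ differ by $c(\tau)\cos^2\frac\eta2$ with $c$ odd. Their terms $s_{2j+2}$ then differ by
$$\frac1{2\cos^2\frac\eta2}\int_0^\eta\left(c'\cos^4\tfrac\zeta2+c\tanh\tfrac{5\tau}{12}\,\cos^6\tfrac\zeta2\right)d\zeta .$$
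This is regular at $\eta=\pi$ only if $c'+\frac56c\tanh\frac{5\tau}{12}=0$. The only odd solution is $c=0$, which proves uniqueness. $\square$

Theorem 3 establishes the series as an asymptotic expansion. We make no claim that it converges.
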